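\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Dense Sidon sets of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $S$ is a Sidon set in a finite abelian group $A$ then $\abs S\le(1+o(1))\abs A^{1/2}$. Eberhard and Manners conjectured that every set attaining this bound comes from a projective plane. We prove this for sets defined by formulas of bounded length in two-dimensional commutative algebraic groups over finite fields of large characteristic. In fact, up to equivalence and a bounded number of points, the only such sets are the five classical ones. In particular, no construction of this kind yields a non-Desarguesian cyclic projective plane.
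\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of an abelian group $A$ is a \emph{Sidon set} if each nonzero element of $A$ is a difference of two elements of $S$ in at most one way. For finite $A$ this forces $\abs S\le(1+o(1))\abs A^{1/2}$, and Sidon sets attaining this bound are called \emph{dense}. Their structure is a well-known open problem; see for instance \cite{EM,Gowers}. Eberhard and Manners conjectured that every dense Sidon set comes from an action of $A$ on a projective plane \cite[Conj.~5.1]{EM}. A much older conjecture asserts that if $A$ is cyclic and $S-S=A$ then the plane formed by the translates of $S$ is Desarguesian.

In this paper we prove both conjectures for algebraic constructions in dimension two and large characteristic. We need two definitions.

\begin{defn}
For a monic cubic $M(T)$ over a field $F$, put $A_M:=(F[T]/(M))^*/F^*$, and let $B_M\subset A_M$ consist of the classes of the units of the form $a+bT$.
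\end{defn}

When $F=\F_q$, the five factorization types of $M$ give the five classical dense Sidon sets (cf.\ \cite[\S 3]{EM} and \cite[\S 3]{FFK}):
\[
\begin{array}{l|c|c|l}
M & \abs{A_M} & \abs{B_M} & \text{due to}\\ \hline
\text{irreducible} & q^2+q+1 & q+1 & \text{Singer}\\
\text{linear times irreducible quadratic} & q^2-1 & q & \text{Bose}\\
\text{three distinct roots in }\F_q & (q-1)^2 & q-2 & \text{Hughes}\\
\text{a double and a simple root} & q^2-q & q-1 & \text{Spence}\\
\text{a triple root} & q^2 & q & \text{Erd\H os--Tur\'an}
\end{array}
\]

\begin{defn}
A subset of $\bP^n(\F_q)$ has \emph{complexity at most $d$} if $n\le d$ and the set is defined by a first-order formula of length at most $d$ in the language of rings, where each constant from $\F_q$ counts as one symbol. An algebraic group has \emph{complexity at most $d$} if it is a locally closed subvariety of $\bP^n$ with $n\le d$, and this subvariety and its addition and negation morphisms can be specified by at most $d$ polynomials of degree at most $d$.
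\end{defn}

Thus sets of bounded complexity may be built from curves of bounded degree by taking images, extracting roots, and distinguishing cases according to power residue classes or factorization types. Here is our main result.

\begin{thm}\label{main}
For each $d$ there is a positive integer $N$ with the following property. Let $q$ be a power of a prime $p>4N^2$, let $G$ be a two-dimensional commutative algebraic group over\/ $\F_q$, let $A$ be a subgroup of $G(\F_q)$ of index at most $d$, and let $S\subseteq A$. If $G$ and $S$ have complexity at most $d$, then the following are equivalent:
\begin{enumerate}
\item $S$ is a Sidon set with $\abs S\ge(1-1/N)\abs A^{1/2}$;
\item $S$ is obtained by deleting at most $N$ points from $\theta(B_M)+c$, for some monic cubic $M\in\F_q[T]$, some group isomorphism $\theta\colon A_M\to A$, and some $c\in A$.
\end{enumerate}
\end{thm}

The group $A_M$ acts by multiplication on the plane $\bP(\F_q[T]/(M))$, and $B_M$ consists of the elements which move the point $1$ into the line through $1$ and $T$. Together with the table above, this gives the following consequence.

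\begin{cor}\label{cor}
Assume the hypotheses and condition \textup{(1)} of Theorem~\ref{main}. Then
\begin{enumerate}
\item $\abs A$ is one of $q^2+q+1$, $q^2$, $q^2-1$, $q^2-q$, and $(q-1)^2$;
\item $A$ acts faithfully on\/ $\bP^2(\F_q)$, and there are a point and a line such that every element of $S$ moves this point into this line;
\item if $S-S=A$ then $S$ is equivalent to Singer's difference set, so that its plane is Desarguesian.
\end{enumerate}
\end{cor}

Item (2) is the conclusion of the Eberhard--Manners conjecture. We emphasize that both conjectures remain open for arbitrary sets, and that our proof gives no explicit value of $N$. In Section~\ref{sec:ex} we show that Theorem~\ref{main} fails in small characteristic, in higher dimension, and at density $1/\sqrt2$.

Earlier classification results prescribe the set of missing differences in advance. Gluck \cite{Gluck}, Hiramine \cite{Hiramine}, and R\'onyai and Sz\H onyi \cite{RS} showed that a Sidon set in $\F_p^2$ which is the graph of a function is a parabola. Graphs of low-degree polynomials in $\F_q^2$ are studied in \cite{CSZ,Zieve}. Low and Schmidt \cite{LS} recently showed that every abelian direct product difference set is equivalent to Spence's example. The results of \cite{Gluck,Hiramine,LS,RS} need no bound on the complexity, but they only concern groups of order $q^2$ or $q^2-q$. Theorem~\ref{main} assumes nothing about the missing differences, and it applies equally to tori, abelian surfaces, and extensions of elliptic curves. Forey, Fres\'an and Kowalski \cite{FFK} determined when a curve is a Sidon set in its own generalized Jacobian, and observed that the five classical sets arise in this way from $\bP^1$. Our result provides a converse to their construction.

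The main difficulty is that the difference map of a curve can be nearly bijective on rational points without having degree one, just as for an exceptional polynomial. We show that such a map cannot have a simple fold as its only ramification over some curve, and then we use convexity to produce such a fold unless the curve is very special. The first step adapts the fixed-point count from the theory of exceptional covers \cite{Cohen,FGS}. In the second step we treat a fiber of the Gauss map as a set of weights, a point of view due to Kr\"amer \cite{Kramer} for subvarieties of abelian varieties.

Section~\ref{sec:back} sets up notation and collects preliminary facts. In Section~\ref{sec:main} we prove Theorem~\ref{main}, assuming a description of the Zariski closure of $S$ (Proposition~\ref{curve}) which we establish in Section~\ref{sec:curve}. The examples are in Section~\ref{sec:ex}.

\section{Background material}\label{sec:back}

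We write commutative algebraic groups additively. We call a curve in such a group a \emph{coset} if it is a coset of a connected algebraic subgroup.

\subsection{The classical Sidon sets}

Let $M$ be a monic cubic over a field $F$. The classes of units form an open subvariety $J$ of the plane $\bP(F[T]/(M))$. This $J$ is a connected commutative linear algebraic group with $J(F)=A_M$. Let $P\subset\bP^1$ be the complement of the roots of $M$, and let $s\colon P\to J$ send $a$ to the class of $a-T$, where $\infty-T$ means $1$. Thus $B_M=s(P(F))$.

\begin{lemma}\label{classical}
Over the algebraic closure of $F$, the following hold.
\begin{enumerate}
\item The map $s$ is injective, and $s(P)$ is a Sidon set.
\item The map $(x,y)\mapsto s(x)-s(y)$ from $P\times P$ to $J$ is birational. Its inverse is given by morphisms $x,y\colon J\setminus\{0\}\to\bP^1$ defined over $F$.
\item The fibers of $x$ and $y$, with $0$ adjoined, are smooth curves. The fibers over $a\in P$ are $s(a)-s(P)$ and $s(P)-s(a)$. The fibers over a root $a$ of $M$ both equal a connected subgroup $H_a$.
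\item Distinct subgroups $H_a$ meet only in $0$, and all but at most one of them are isomorphic to\/ $\bG_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Polynomials of degree at most two which are congruent mod $M$ are equal, so (1) follows from unique factorization. The coefficients of $T^2$ in the reductions of $h$ and $Th$ are independent linear forms in $h$ which vanish at $h=1$. Hence for each nonidentity $h\in J$ there is a unique $y\in\bP^1$ such that $(y-T)h$ is proportional to some $x-T$, and $h\mapsto y$ is the projection from the identity point. Inversion in $J$ interchanges $x$ and $y$. If $y\in P$ then $x\in P$ and $h=s(x)-s(y)$. If $y$ is a root $a$ then $(a-T)h$ vanishes at $a$, so $x=a$ and the fiber is the stabilizer of the class of $a-T$. This proves (2), (3), and the first part of (4). If two of the $H_a$ were isomorphic to $\bG_a$ then $J$ would be unipotent, whereas distinct roots $a,a'$ yield the nontrivial character $h\mapsto h(a)/h(a')$.
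\end{proof}

\subsection{Passage to characteristic zero}

In Theorem~\ref{main}, (2) implies (1) by Lemma~\ref{classical} and the inequality $q>4N^2$. Suppose that, for some $d$, the converse fails for every $N$. Let $(q_i,G_i,A_i,S_i)$ be a counterexample with $N=i$, and let $F,G,A,S$ be the ultraproducts of $\F_{q_i},G_i,A_i,S_i$ along a nonprincipal ultrafilter. This notation stays in force through Section~\ref{sec:curve}, and asymptotic statements refer to the ultrafilter.

The field $F$ is pseudofinite of characteristic zero, and its algebraic closure $k$ is isomorphic to $\C$. The $q_i$-th power maps induce a topological generator $\sigma$ of $\Gal(k/F)$. Moreover, $G$ is a two-dimensional commutative algebraic group over $F$, and $S$ is a definable Sidon set. We write $G^\circ$ for the identity component of $G$. Since $G$ has only finitely many points of order dividing $d!$, the subgroup $d!\,G(F)$ has finite index in $G(F)$, and $A$ is a union of its cosets. In particular $A$ is definable.

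\begin{lemma}\label{closure}
After finitely many points are removed from $S$, its Zariski closure $C$ is a nonempty union of geometrically irreducible curves over $F$, none of which is a coset. The set $A\setminus(S-S)$ lies on a curve.
\end{lemma}

\begin{proof}
By \cite{CDM}, a nonempty definable set whose Zariski closure has dimension $r$ is an ultraproduct of sets whose sizes lie between two positive constant multiples of $q_i^r$. Now $\abs{A_i}$ has order $q_i^2$ and $\abs{S_i}$ has order $q_i$, while $S_i-S_i$ misses $o(q_i^2)$ elements of $A_i$. This gives the assertions about dimension. Each geometric component $Z$ of $C$ contains infinitely many points of $S$, and so is defined over $F$. It corresponds to at least a constant times $q_i$ points of $S_i$. These have distinct differences, so $Z-Z$ is not a curve.
\end{proof}

We discard these finitely many points from $S$ (but not from the sets $S_i$).

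\subsection{Frobenius automorphisms}

Fix an algebraically closed field $U$ of transcendence degree two over $k$. A $U$-point is \emph{constant} if it is defined over $k$, and a point $g$ of a two-dimensional group is \emph{generic} if $k(g)$ has transcendence degree two over $k$. For generic $g$, let $D(g)$ be the field generated over $k$ by all points $g'$ such that $eg'-g$ is constant for some $e\ge1$.

\begin{defn}
A \emph{Frobenius} is an automorphism $\tau$ of $U$ which extends $\sigma$. We write $U^\tau$ for its fixed field.
\end{defn}

By Kiefe's theorem \cite{Kiefe}, over pseudofinite fields every formula in variables $X$ is equivalent to a Boolean combination of statements that some polynomial $Q(X,T)$ has a root $T$. We fix such descriptions of $S$ and $A$, and let $S^\tau$ and $A^\tau$ be the subsets of $G(U^\tau)$ which they define over the field $U^\tau$. Note that $S^{\rho\tau\rho^{-1}}=\rho(S^\tau)$ for $\rho\in\Aut(U/k)$.

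\begin{lemma}\label{frob}
The following hold.
\begin{enumerate}
\item For each Frobenius $\tau$, the set $S^\tau$ is a Sidon set contained in $A^\tau\cap C(U)$, and $S^\tau-S^\tau$ contains every generic point of the group $A^\tau$.
\item For generic $g$, whether $g\in A^\tau$ depends only on the restriction of $\tau$ to $D(g)$.
\item For nonconstant $z\in C(U)$, whether $z\in S^\tau$ depends only on the restriction of $\tau$ to a finite Galois extension $L_z$ of $k(z)$, and $z\in S^\tau$ for at least one $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
A perfect field with absolute Galois group $\widehat\Z$ has a regular extension which is pseudofinite, and a regular extension of pseudofinite fields is elementary (see \cite{Ax} and \cite[Ch.~20]{FJ}). Hence $U^\tau$ is relatively algebraically closed in an elementary extension $F'$ of $F$, so $S^\tau$ and $A^\tau$ consist of the $U^\tau$-points of $S(F')$ and $A(F')$. By Lemma~\ref{closure}, a generic $g\in A^\tau$ is a difference of two points of $S(F')$. These lie on $C$, so they are algebraic over $F(g)$, which proves (1). Item (2) holds because $A$ is a union of finitely many cosets of $d!\,G(F)$. In (3) we take $L_z$ to be the splitting field of the nonzero polynomials $Q(z,T)$. Each component of $C$ contains infinitely many points of $S$, so it acquires a nonconstant point of $S$ in an ultrapower of $(k,\sigma)$. Restricting the automorphism to the algebraic closure of the field of this point, transporting it to $\overline{k(z)}$, and extending to $U$ gives the required $\tau$.
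\end{proof}

\subsection{Slopes and weights}

Fix a basis $\omega_1,\omega_2$ over $F$ of the invariant $1$-forms on $G$. Pulling back along a point gives homomorphisms $z\mapsto\omega_j(z)$ from $G(U)$ to $\Omega_{U/k}$, whose common kernel is $G(k)$. Fix also $\xi\in U\setminus k$, and put $K:=k(\xi)$ and $\Gamma:=\Gal(\overline K/K)$.

\begin{defn}
The \emph{slope} of a nonconstant point $z$ on a curve in $G$ is $\omega_2(z)/\omega_1(z)\in k(z)\cup\{\infty\}$. A \emph{weight} of the curve is a point $w$ on it having slope $\xi$. For such a point we define $R(w)\in\overline K{}^*$ by
\[
\omega_1(w)=R(w)\,d\xi,\qquad \omega_2(w)=\xi R(w)\,d\xi.
\]
\end{defn}

An irreducible curve of constant slope is a leaf of an invariant foliation, so it has infinite stabilizer and is a coset. Any other irreducible curve has a finite nonempty set of weights, which is permuted transitively by $\Gamma$. We write $W$ for the set of weights of $C$. The same terminology applies to curves in $J$.

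\subsection{A cover of degree $m^2$}

\begin{lemma}\label{model}
Let $m\ge2$. The function $v:=u_1^{m+1}-u_2^{m+1}$ on the complex affine curve $u_1^m-u_2^m=1$ is a finite map of degree $m^2$. Its finite branch points are the roots of $v^{2m}=1$, the monodromy around each of them is a single $m$-cycle, and the monodromy group contains the alternating group.
\end{lemma}

\begin{proof}
The curve is smooth and irreducible. At its points at infinity $u_1/u_2$ is an $m$-th root of unity. The function $v$ has a simple pole where this root is $1$, and a pole of order $m+1$ at each of the other $m-1$ points. The Jacobian of the two polynomials is a constant times $(u_1u_2)^{m-1}(u_1-u_2)$, so $v$ ramifies on the affine curve only where $u_1u_2=0$, with index $m$. There either $v=u_1$ and $v^m=1$, or $v=u_2$ and $v^m=-1$.

Consider a block system for the monodromy group. The block containing the fixed point of the loop around $\infty$ has size congruent to $1$ mod $(m+1)$. If this size exceeds $1$ then every $m$-cycle preserves every block, so there is only one block. Thus the group is primitive. A primitive group of degree $n$ contains the alternating group if it contains either a transposition or an $m$-cycle with $1<m<n/2$ \cite[Thms.~13.3 and 13.5]{Wielandt}.
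\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We will deduce Theorem~\ref{main} from the following statement over $F$.

\begin{thm}\label{main2}
There are a monic cubic $M\in F[T]$, an integer $e\ge1$, an isogeny $\psi\colon J\to G^\circ$ over $k$, a homomorphism $\chi\colon J[e]\to G(k)$, and a point $c\in G(k)$ such that
\begin{enumerate}
\item the formula $\theta(h):=\psi(z)+\chi(\sigma z-z)$, where $ez=h$, defines a homomorphism $\theta\colon A_M\to G(k)$;
\item $h\mapsto\theta(h)+c$ is a bijection from a cofinite subset of $B_M$ to a cofinite subset of $S$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof that Theorem~\ref{main2} implies Theorem~\ref{main}]
The data in Theorem~\ref{main2} involve only finitely many elements of $k$, so \L o\'s's theorem transfers them to almost all $i$. Dropping the subscript $i$, we obtain a homomorphism $\theta\colon A_M\to G(\overline\F_q)$ and a set $B'\subseteq B_M$ omitting $O(1)$ points, such that $\theta+c$ maps $B'$ injectively onto all but $O(1)$ points of $S$. Since $S$ is a Sidon set, $\theta$ is injective on $B'-B'$, which contains more than half of $A_M$. Hence $\theta$ is injective and $\theta(A_M)\subseteq A$, so also $c\in A$. Since $\abs A\le(1+o(1))\abs S^2=(1+o(1))q^2$, in fact $\theta(A_M)=A$.

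We may now assume that $A=A_M$ and $B'\subseteq S$. Suppose that $z\in S\setminus B_M$. By Lemma~\ref{classical}, each $H_a$ contains $z-b$ for at most one $b\in B'$, and for every other $b\in B'$ we have $z-b=b_1-b_2$ with $b_1,b_2\in B_M$. As $B_M$ is a Sidon set, each value of $b_1$ occurs for at most one $b$, and each value of $b_2$ for at most two. So for some $b\in B'$ both $b_1$ and $b_2$ lie in $B'$, contrary to the Sidon property of $S$. Thus $S\subseteq B_M$, and almost all of our supposed counterexamples satisfy (2).
\end{proof}

The geometric part of the proof of Theorem~\ref{main2} is the following result, which we prove in the next section.

\begin{prop}\label{curve}
For a suitable basis $\omega_1,\omega_2$, there are a monic cubic $M\in F[T]$, an integer $n\ge1$, and isogenies $\varphi_w\colon J\to G^\circ$ for $w\in W$, such that each $nw-\varphi_w(s(\xi))$ is constant. Any two of the $\varphi_w$ have a common positive integer multiple.
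\end{prop}

We also need to know that certain Galois extensions are independent. For generic $h\in J(U)$, let $K_h$ be the compositum of the algebraic closures of $k(x(h))$ and $k(y(h))$. This is a Galois extension of $k(h)$ with group $\Gamma\times\Gamma$, whose branch curves in $J$ are fibers of $x$ or $y$. Let $K^0\subset\overline K$ be the maximal extension of $K$ unramified over $P$, and let $K_h^0\subset K_h$ be the compositum of the two corresponding copies of $K^0$. The branch curves of $K_h^0$ are among the $H_a$. Since $h=s(x)-s(y)$, we have $D(h)\subseteq K_h^0$. Over $k$ the group $J$ is a product of copies of $\bG_a$ and $\bG_m$, so $D(h)$ is the maximal extension of $k(h)$ having no branch curve in $J$.

\begin{lemma}\label{indep}
Let $h\in J(U)$ be generic, and let $c\in J(k)$ be nonzero. Then
\begin{enumerate}
\item $K_{bh}\cap K_{b'h}=D(h)$ for distinct coprime positive integers $b,b'$;
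\item $K^0_h\cap K^0_{h+c}=D(h)$;
\item for each $a\in P(k)$, the extension $K_{h+c}/k(h)$ is unramified along at least one of the curves $x=a$ and $y=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\subset K_{bh}$ be a finite Galois extension of $k(h)$, and let $z\in J(k)$ satisfy $bz=0$. We claim that $z$ cannot lie on exactly one branch curve of $L$. Such a curve is smooth at $z$, so near $z$ the cover would be obtained by extracting a root of its equation, and hence would ramify along the exceptional curve of the blowup at $z$. But $x(bh)$ and $y(bh)$ are nonconstant on the exceptional curve, so $K_{bh}$ is unramified there.

In (1) we may assume that $b>1$. Let $L$ be a finite Galois extension of $k(h)$ inside the intersection. The weights of the preimage under $[b]$ of a translate of $\pm s(P)$ have $R=\pm R(s(\xi))/b$, so no such curve is a branch curve for both $b$ and $b'$. The other branch curves are cosets of the $H_a$, and a common one is killed by $b$ and $b'$ in $J/H_a$. Thus the branch curves of $L$ are among the $H_a$. Applying the claim at a point of order $b$ excludes each $H_a\cong\bG_m$. At most one $H_a$ remains, and the claim at $z=0$ excludes it. Hence $L\subset D(h)$.

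In (2), a common branch curve is an $H_a$ containing $c$. There is at most one of these, and the claim with $b=1$ excludes it.

If (3) fails then comparing the values of $R$ shows that
\[
s(P)-s(a)=s(P)-s(a')-c\quad\text{and}\quad s(a)-s(P)=s(a'')-s(P)-c
\]
for some $a',a''\in P$. No nonzero translation preserves the Sidon set $s(P)$, so $c=s(a)-s(a')=s(a'')-s(a)$. The Sidon property now forces $c=0$.
\end{proof}

We will use (1) and (2) as follows. Suppose that two Frobenius automorphisms agree on $D(h)$, and that they respectively preserve two Galois extensions of $D(h)$ whose intersection is $D(h)$. By linear disjointness, their restrictions to these extensions \emph{glue} to a single Frobenius.

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose a homomorphism $r\mapsto s_r$ from $\Q$ to $J(\overline K)$ with $s_1=s(\xi)$. Then $w-\varphi_w(s_{1/n})$ is constant for each $w\in W$. Let $\Phi$ be the set of automorphisms of $\overline K$ which extend $\sigma$ and fix $\xi$. For $\alpha\in\Phi$, the set $W\cap S^\alpha$ is well-defined by Lemma~\ref{frob}. Put $\Lambda:=\Hom(\Q/\Z,J(k))$, and define $\kappa(\alpha)\in\Lambda$ by $r\mapsto\alpha s_r-s_r$.

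Fix a generic point $h=s(x)-s(y)$ of $J$, and $k$-isomorphisms from $\overline K$ to $\overline{k(x)}$ and $\overline{k(y)}$ which take $\xi$ to $x$ and $y$. We write $z(x)$ and $z(y)$ for the images of a $\overline K$-point $z$. The points $h_r:=s_r(x)-s_r(y)$ generate $D:=D(h)$ over $k$. Each $(\alpha,\beta)\in\Phi^2$ defines an automorphism of $K_h$, which acts on $D$ by
\begin{equation}\label{onD}
h_r\longmapsto h_r+\bigl(\kappa(\alpha)-\kappa(\beta)\bigr)(r).
\end{equation}
Since $\Gamma\times\Gamma$ surjects onto $\Gal(D/k(h))=\Lambda$, the homomorphism $\Gamma\to\Lambda$ given by $\iota\mapsto(\iota s_r-s_r)_r$ is surjective. Hence $\kappa$ is surjective as well.

\emph{Step 1: the isogenies $\varphi_w$ are all equal.}
Otherwise $b\varphi_w=b'\varphi_{w'}$ for some $w,w'\in W$ and distinct coprime $b,b'>0$. Choose $\alpha,\alpha'\in\Phi$ with $w\in S^\alpha$ and $w'\in S^{\alpha'}$. Take a second set of data $x',y',h'_r$ as above. The points $h_r$ and $h'_r$ are generic for $r\ne0$, so after applying an element of $\Aut(U/k)$ to the second set we may assume that $h'_{r/b'}=h_{r/b}$ for all $r$. Then
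\[
w(x)-w(y)=\varphi_w(h_{1/n})=\varphi_{w'}(h'_{1/n})=w'(x')-w'(y').
\]
By \eqref{onD}, the automorphisms $(\alpha,\alpha)$ of $K_h$ and $(\alpha',\alpha')$ of $K_{h'}$ agree on $D$. By Lemma~\ref{indep}(1), applied to $h_{1/b}$, they glue to a Frobenius $\tau$. All four points $w(x),w(y),w'(x'),w'(y')$ lie in the Sidon set $S^\tau$, so $w(x)=w'(x')$. Comparing slopes gives $x=x'$. Thus $\varphi_w-\varphi_{w'}$ is constant on $s(P)$ and hence is zero, a contradiction.

From now on fix $w\in W$ and write $\varphi:=\varphi_w$. By Step~1 we have $W\subset w+G(k)$. The set $W\cap S^\alpha$ has at most one element, since two elements $w_1,w_2$ would give the nontrivial relation $w_1(x)-w_2(x)=w_1(y)-w_2(y)$ in $S^\tau$ for any $\tau$ extending $(\alpha,\alpha)$. When this element exists we write it as $w+t(\alpha)$. Thus $t$ is a partial function from $\Phi$ to $G(k)$ with finite image, and both $t$ and its domain are locally constant.

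Consider a point $g\in w(x)-w(y)+G(k)$, so that $D(g)=D$. It has finitely many representations $g=z_1-z_2$ with $z_j\in C(U)$. If $z_1,z_2$ have slopes $x',y'$, then Step~1 shows that $s(x')-s(y')=h+c$ for some constant $c$. Let $E_c(\tau)$ be the number of representations belonging to $c$ for which $z_1,z_2\in S^\tau$. Then $E_c(\tau)$ depends only on the restriction of $\tau$ to $K_{h+c}$, and Lemma~\ref{frob} gives
\begin{equation}\label{one}
\sum_cE_c(\tau)=1\quad\text{whenever }g\in A^\tau.
\end{equation}

\emph{Step 2: the function $t$ and its domain depend only on restrictions to $K^0$.}
Suppose that $t(\beta)$ is defined, and let $\iota\in\Gamma$ be an inertia element over a point $a\in P(k)$. Such elements topologically generate $\Gal(\overline K/K^0)$, so it is enough to show that $t(\beta\iota)$ is defined and equals $t(\beta)$. Take $g:=w(x)-w(y)$, and extend $(\beta,\beta)$ to a Frobenius $\tau$. Lift $(\iota,1)$ and $(1,\iota)$ to inertia elements $\mu,\nu\in\Gal(U/k(h))$ over the curves $x=a$ and $y=a$. These act trivially on $D$, so \eqref{one} shows that the numbers
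\[
E_c(\tau)-E_c(\tau\mu)-E_c(\tau\nu)+E_c(\tau\mu\nu)
\]
have sum zero. For $c\ne0$ this number vanishes, since $\mu$ or $\nu$ acts trivially on $K_{h+c}$ by Lemma~\ref{indep}(3). So it vanishes for $c=0$. Since $E_0(\tau)=1$, one of $E_0(\tau\mu)$ and $E_0(\tau\nu)$ is nonzero, and either case says that $t(\beta\iota)=t(\beta)$.

It follows that $E_c(\tau)$ depends only on the restriction of $\tau$ to $K^0_{h+c}$.

\emph{Step 3: $t$ is an affine function of $\kappa$.}
Suppose that $t(\alpha)$ and $t(\beta)$ are defined, and that $\kappa(\alpha')-\kappa(\beta')=\kappa(\alpha)-\kappa(\beta)$. Take $g:=w(x)-w(y)+t(\alpha)-t(\beta)$, and extend $(\alpha,\beta)$ and $(\alpha',\beta')$ to Frobenius automorphisms $\tau$ and $\tau'$. These agree on $D$, and $E_0(\tau)=1$, so $g\in A^{\tau'}$ and thus $E_c(\tau')=1$ for some $c$. In particular $\tau'$ fixes $h+c$, and so preserves $K^0_{h+c}$. If $c\ne0$ then Lemma~\ref{indep}(2) lets us glue $\tau$ on $K_h^0$ to $\tau'$ on $K^0_{h+c}$, which gives a Frobenius with $E_0=E_c=1$, contrary to \eqref{one}. Hence $c=0$, so $t(\alpha')$ and $t(\beta')$ are defined and
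\[
t(\alpha')-t(\beta')=t(\alpha)-t(\beta).
\]
Taking $\alpha=\beta$ and $\alpha'=\beta'$ shows that $t$ is defined everywhere. Since $\kappa$ is surjective, we conclude that $t(\alpha)-t(\beta)=\chi(\kappa(\alpha)-\kappa(\beta))$ for a homomorphism $\chi\colon\Lambda\to G(k)$. This has finite image, so it factors through $\Lambda/e\Lambda=J[e]$ for some multiple $e$ of $n$.

\emph{Step 4: conclusion.}
Put $\psi:=(e/n)\varphi$ and $z:=s_{1/e}$. We have found a constant $c$ such that, for every $\alpha\in\Phi$, the unique point of $S^\alpha$ with slope $\xi$ is
\begin{equation}\label{formula}
\psi(z)+\chi(\alpha z-z)+c.
\end{equation}
Conjugating $\alpha$ by elements of $\Gamma$ shows that \eqref{formula} is unchanged when $z$ is replaced by any of its conjugates $z+j$ with $j\in J[e]$. Thus $\psi(j)+\chi(\sigma j-j)=0$ for all $j\in J[e]$, which gives (1). Finally, for all but finitely many $a\in P(F)$, the point $\theta(s(a))+c$ is the unique point of $S$ at which the slope function of $C$ takes the value $a$. Indeed, infinitely many exceptions would yield a nonconstant exception in an ultrapower of $(k,\sigma)$, and hence an $\alpha\in\Phi$ violating \eqref{formula}. This gives (2).
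\end{proof}

\section{Proof of Proposition~\ref{curve}}\label{sec:curve}

Choose $n\ge1$ such that $nG\subseteq G^\circ$ and $n$ kills every torsion point in $W-W$. Then $W':=nW$ is the set of weights of $nC$, and no two elements of $W'$ differ by a nonzero torsion point. Let $Y$ be the normalization of $nC$. Choose a finite cover $\widetilde Y\to Y$, Galois over each component, whose function field over a nonconstant point $z'$ contains $L_z$ for all $z\in C(U)$ with $nz=z'$. Let $\Sigma\subset Y(k)$ be a finite set containing the branch points of this cover and the points where $Y\to G$ is not an immersion.

Since $nC$ contains no cosets, the difference map $\delta\colon\widetilde Y\times\widetilde Y\to G^\circ$ is dominant on each component. Let $\Delta\subset G^\circ$ be the smallest closed set outside which $\delta$ is finite and \'etale. Fix a generic $g\in G^\circ(U)$, and let $\Omega$ be the finite set of pairs $(z_1,z_2)\in Y(U)^2$ with difference $g$. We identify $k$ with $\C$, and $\Omega$ with the set of sheets of $Y\times Y$ over a base point in $G^\circ\setminus\Delta$. The monodromy of each loop is then induced by an element of $\Gal(U/k(g))$.

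\begin{defn}
A loop in $G^\circ\setminus\Delta$ is \emph{supported on} $\Omega_0\subseteq\Omega$ if it is contractible in $G^\circ$ and it fixes each point of the fiber of $\delta$ which does not lie over $\Omega_0$.
\end{defn}

\begin{lemma}\label{jordan}
If $\abs{\Omega_0}\ge2$ then no group of loops supported on $\Omega_0$ acts doubly transitively on $\Omega_0$.
\end{lemma}

\begin{proof}
Let $f_\tau(z')$ be the number of $z\in S^\tau$ with $nz=z'$. By Lemma~\ref{frob},
\[
\sum_{(z_1,z_2)\in\Omega}f_\tau(z_1)f_\tau(z_2)=\abs{\{g'\in A^\tau:ng'=g\}},
\]
and the right side depends only on the restriction of $\tau$ to $D(g)$. Pick $(z_1,z_2)\in\Omega_0$. The algebraic closures of $k(z_1)$ and $k(z_2)$ are linearly disjoint over $k$, so by Lemma~\ref{frob}(3) there is a Frobenius $\tau$ for which the corresponding summand is positive.

Suppose that $\Pi$ is a doubly transitive group as in the statement, and let $\rho\in\Gal(U/k(g))$ come from a loop in $\Pi$. Since the loop is contractible in $G^\circ$, we may take $\rho$ to be trivial on $D(g)$. Replacing $\tau$ by $\tau\rho$ then changes neither the sum nor the summands outside $\Omega_0$. So some summand in $\Omega_0$ is positive for $\tau\rho$, whence $\tau\rho$ has a fixed point in $\Omega_0$. By transitivity, the average over $\rho$ of the number of such fixed points is $\abs{\Omega_0\cap\tau\Omega_0}/\abs{\Omega_0}$. Therefore $\tau\Omega_0=\Omega_0$, and every $\tau\rho$ has exactly one fixed point in $\Omega_0$. But some $\rho$ agrees with $\tau^{-1}$ on two points of $\Omega_0$, a contradiction.
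\end{proof}

\begin{lemma}\label{branch}
Let $Z\subset G^\circ$ be an irreducible curve which is not a coset, and let $z$ be a weight of $Z$. Then $\delta$ is finite over a neighborhood of the generic point of $Z$. If $z=z_1-z_2$ with $z_j\in Y(\overline K)$, then $\delta$ is \'etale above $(z_1,z_2)$ unless $z_1,z_2\in W'\cup\Sigma$.
\end{lemma}

\begin{proof}
Extend the valuation attached to $Z$ to the function field $k(y_1,y_2)$ of a component of $Y\times Y$. For finiteness we must show that the extension has a center on $Y\times Y$. If not, then since $Y$ is finite over $G$, both $y_1$ and $y_2$ specialize to points at infinity of $Y$. Let $\pi\in k(y_2)$ be a local parameter at the limit of $y_2$, and let $f$ be a rational function on $G^\circ$ with nonconstant restriction to $Z$. The completion of $k(y_1,y_2)$ embeds in the field of Puiseux series in $\pi$ over $\overline{k(f)}$. Coefficientwise differentiation with respect to $f$ kills $k(y_2)$ and commutes with reduction. The forms $\omega_j(y_1)$ and $\omega_j(y_1-y_2)$ take the same value on this derivation, so the slope of $y_1$ specializes to the slope of $Z$. But the slope of $y_1$ specializes to a constant, and $Z$ is not a coset.

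Now suppose that $\delta$ is not \'etale above $(z_1,z_2)$. If neither point is constant then they have the same slope, which must be the slope $\xi$ of their difference. If one is constant then the other has slope $\xi$, and the constant one lies in $\Sigma$ because $\xi\notin k$.
\end{proof}

Thus a small loop around a general point of $Z$ is supported on the sheets which converge to specializations of the pairs in $(W'\cup\Sigma)^2$ with difference $z$.

Let $V$ be the tensor product with $\Q$ of the group generated by $W'$ and $G(k)$. Then $W'$ injects into $V$, and $R$ extends to a $\Q$-linear map $V\to\overline K$ which vanishes on the constants.

\begin{lemma}\label{ray}
We have $W'\subset G(K)$, and there is some $R_0\in F(\xi)$ such that each $w\in W'$ satisfies $R(w)=\lambda_wR_0$ with $\lambda_w\in\Q_{>0}$.
\end{lemma}

\begin{proof}
Suppose that two of the $R(w)$ are not positive rational multiples of one another. Then some $\Q$-linear map $\ell\colon\overline K\to\Q$ takes both signs on $R(W')$. Order $V$ lexicographically, with first coordinate $\ell\circ R$. The largest and smallest elements $w_+$ and $w_-$ of the image of $W'\cup\Sigma$ lie in $W'$, and $R(w_+)\ne R(w_-)$. Hence $z:=w_+-w_-$ is a weight of a curve $Z$, and $(w_+,w_-)$ is the only pair in $(W'\cup\Sigma)^2$ with difference $z$.

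Near a general specialization of this pair, use the two slopes $u_1,u_2$ as coordinates on $Y\times Y$. The Jacobian of the difference map is a unit times $u_1-u_2$, and the map is an immersion on the curve $u_1=u_2$ because $R(w_+)\ne R(w_-)$. So the map has a simple fold there. A small loop around $Z$ is therefore supported on two sheets, which it interchanges. This contradicts Lemma~\ref{jordan}.

Now let $\iota\in\Gamma$ and $w\in W'$. The orbit of $w$ is finite, so the positive rational number $R(\iota w)/R(w)$ equals $1$. Thus $\iota w-w$ is constant. It is torsion, again because the orbit is finite, and hence it is zero. So $w\in G(K)$, and $w$ is the only weight of its component of $nC$. This component is defined over $F$, so $R(w)\in F(\xi)$.
\end{proof}

We scale $R_0$ so that the largest $\lambda_w$ is $1$, and we put $\lambda_a:=0$ for $a\in\Sigma$. Each $w\in W'$ is now a rational map $\bP^1\dashrightarrow G^\circ$. It identifies a component of $Y$ with the complement in $\bP^1$ of the poles of $R_0\,d\xi$ and $\xi R_0\,d\xi$. We write $w[u]$ for the point of $Y$ corresponding to $u$, and $w(u)$ for its image in $G$.

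\begin{lemma}\label{cusp}
The forms $R_0\,d\xi$ and $\xi R_0\,d\xi$ have no common zero on\/ $\bP^1$.
\end{lemma}

\begin{proof}
Suppose otherwise. After changing the basis $\omega_1,\omega_2$ over $k$, we may assume that $R_0$ vanishes at $0$ to order $m-1\ge1$. Suitable constant multiples of the integrals of $\omega_1$ and $\omega_2$ give local coordinates on $G^\circ$ in which the group law is vector addition and
\[
w(u)-w(0)=\lambda_w\cdot(u^m+\cdots,\ u^{m+1}+\cdots)\qquad\text{for all }w\in W'.
\]
Order the group $V$ in any way, and let $w_+$ and $w_-$ be the largest and smallest weights having $\lambda_w=1$ (these may coincide). Then $z_0:=w_+-w_-$ is constant, and no other pair of weights with $\lambda_w=1$ has difference $z_0$. We will study the monodromy over the disc
\[
\mathcal D:=\{z_0+(\eps^m,\eps^{m+1}v):\abs v<1+\eta\},
\]
where $\eta>0$ is small and $\eps>0$ is much smaller.

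We first determine $\mathcal D\cap\Delta$. By Lemma~\ref{branch}, each curve in $\Delta$ is either a coset or the locus of some $z_1-z_2$ with $z_j\in W'\cup\Sigma$. In the latter case put $\lambda:=\lambda_{z_1}-\lambda_{z_2}$, so that $0<\abs\lambda\le1$. Only branches through $z_0$ with tangent slope $0$ can meet $\mathcal D$. A coset of this kind meets it only at $v=0$. Any other such branch has the form $z_0+\lambda\cdot(w_+(u)-w_+(0))$, so at its intersections $v^m$ tends to $1/\lambda$ as $\eps\to0$. For small $\eta$, only $\lambda=\pm1$ contribute. Thus, apart from possibly $v=0$, the set $\mathcal D\cap\Delta$ consists of $m$ points of the curve $w_+-w_-(0)$, which are near the roots of $v^m=1$, and $m$ points of the curve $w_+(0)-w_-$, which are near the roots of $v^m=-1$. For small $\eps$ these are general points of the two curves. Let $\Pi_+$ and $\Pi_-$ be the normal subgroups of $\pi_1(\mathcal D\setminus\Delta)$ generated by small loops around the two kinds of points.

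Next consider the points $(w_+[\eps u_1],w_-[\eps u_2])$ over $\mathcal D$ with $u_1,u_2$ bounded. As $\eps\to0$, their equations converge to
\[
u_1^m-u_2^m=1,\qquad u_1^{m+1}-u_2^{m+1}=v.
\]
By Lemma~\ref{model}, for small $\eps$ they give a set $\Omega_0$ of $m^2$ sheets which is preserved by $\pi_1(\mathcal D\setminus\Delta)$. The induced group on $\Omega_0$ contains the alternating group, and each of $\Pi_+$ and $\Pi_-$ induces a normal subgroup containing an $m$-cycle. These normal subgroups are $S_4$ if $m=2$, and they contain the alternating group if $m>2$. In either case $[\Pi_+,\Pi_-]$ is doubly transitive on $\Omega_0$.

By Lemma~\ref{jordan}, it remains to show that $[\Pi_+,\Pi_-]$ is supported on $\Omega_0$. For each isolated point $Q$ of the fiber of $Y\times Y$ over $z_0$, the sheets over $\mathcal D$ near $Q$ form a set $\Omega_Q$ preserved by $\pi_1(\mathcal D\setminus\Delta)$. These sets are disjoint from each other and from $\Omega_0$. The nonisolated points of the fiber are the $(w[u],w'[u])$ with $w-w'=z_0$.

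By Lemma~\ref{branch}, a generator of $\Pi_+$ is supported on sheets converging to points $(w[u],a)$, where $\lambda_w=1$, $a\in\Sigma$, and $u^m/\eps^m$ is near $1$. Here $Q:=(w[0],a)$ lies over $z_0$. Either $Q$ is isolated, or $Q=(w_+[0],w_-[0])$ and the sheets belong to $\Omega_0$. So $\Pi_+$ is supported on the union of $\Omega_0$ and the $\Omega_Q$ with $Q=(w[0],a)$ and $\lambda_w=1$. Likewise $\Pi_-$ is supported on the union of $\Omega_0$ and the $\Omega_Q$ with $Q=(a,w'[0])$ and $\lambda_{w'}=1$. A point $Q$ of both forms has $w-w'=z_0$, so it is not isolated. Thus the two unions are invariant sets meeting only in $\Omega_0$, and the commutator group is supported on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
Choose the basis $\omega_1,\omega_2$ over $F$ so that neither $R_0\,d\xi$ nor $\xi R_0\,d\xi$ has a pole at $\infty$. By Lemma~\ref{cusp}, $R_0$ has no finite zero, and it vanishes to order exactly three at $\infty$. So $R_0$ is a constant multiple of $1/M(\xi)$ for a monic cubic $M\in F[T]$. Writing $M=T^3+aT^2+\cdots$, modulo $M(T)$ and modulo scalars we have
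\[
\frac{d\xi}{\xi-T}=\bigl(T^2+(\xi+a)T\bigr)\frac{d\xi}{M(\xi)}.
\]
Hence the invariant forms on $J$ pull back under $s$ to the span of $d\xi/M$ and $\xi\,d\xi/M$.

What remains is a case of Rosenlicht's universal property of generalized Jacobians \cite{Serre}, which can be seen directly. For $w\in W$, the tangent directions of the curve $(s,nw)$ in $J\times G^\circ$ lie in the graph of $\lambda_{nw}\phi$, where $\phi$ is an isomorphism of Lie algebras independent of $w$. The differences of points of this curve generate a connected algebraic subgroup, whose Lie algebra lies in the same graph by generic smoothness. By Lemma~\ref{classical}(2), the projection of this subgroup to $J$ has a rational section, so it is an isomorphism. Thus the subgroup is the graph of an isogeny $\varphi_w$ with differential $\lambda_{nw}\phi$, and $nw-\varphi_w(s(\xi))$ is constant. The last assertion of the proposition holds because the $\lambda_{nw}$ are positive rational numbers.
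\end{proof}

\section{Examples}\label{sec:ex}

We conclude by showing that three hypotheses of Theorem~\ref{main} are needed.

\begin{rmk}
The density cannot be lowered to $1/\sqrt2-o(1)$. Let $\nu$ be a nonsquare in $\F_q$, let $A$ be the subgroup $(\F_q^*)^2\times\F_q$ of $\F_q^*\times\F_q$ whose first coordinate is a square, and let $S$ consist of the points $(x,x-\nu/x)$ in $A$. The sum of two such points is $(xy,(x+y)(1-\nu/(xy)))$. This determines $\{x,y\}$ because $xy\ne\nu$. So $S$ is a Sidon set of size $(q-1)/2$ in a group of order $q(q-1)/2$. It is half of a symmetric Sidon set in the sense of \cite{FFK}.
\end{rmk}

\begin{rmk}
It is not enough for $q$, rather than $p$, to be large. Fix an odd prime $p$, and let $q=p^r$ with $r>1$ odd. The graph of $x^{p+1}$ is a Sidon set of size $q$ in $\F_q^2$ whose complexity is independent of $r$. Its plane is a twisted field plane, which is not Desarguesian \cite{DO}.
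\end{rmk}

\begin{rmk}
The conclusion fails in higher dimension, even in large characteristic. The graph of the squaring map in Dickson's commutative semifield of odd order $q^4$ is a dense Sidon set in $\F_q^8$ defined by quadratic equations, and its plane is not Desarguesian \cite{DO}. Like the previous example, it is consistent with the Eberhard--Manners conjecture.
\end{rmk}

\end{document}
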